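\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[bookmarks=false]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\cO}{\mathcal{O}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cC}{\mathscr{C}}
\newcommand{\cY}{\mathscr{Y}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\disc}{\operatorname{disc}}
\newcommand{\Art}{\operatorname{Art}}

\title[The length of the Zariski--Lipman resolution]{A linear bound for the Zariski--Lipman resolution of surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

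\begin{abstract}
By theorems of Zariski and Lipman, an excellent normal surface is resolved by repeatedly blowing up a singular point and normalizing. We make this result effective. The process stops after at most $r+8p_g$ steps, where $r$ is the number of exceptional curves on the minimal resolution and $p_g$ is the total geometric genus of the singularities. The bound holds in every characteristic, including mixed characteristic, and is optimal up to a constant factor. We deduce linear bounds in terms of topological invariants for complex singularities, the bound $2d^3$ for normal surfaces of degree $d$ in $\mathbb{P}^3$, and a bound by twice the valuation of the discriminant for normal plane models of curves over a discrete valuation ring.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{}
A normal surface has finitely many singular points, and the simplest way to try to remove them is to blow them up, normalize, and start again. Zariski proved that this process terminates for algebraic surfaces in characteristic zero \cite{Zar}. After the work of Abhyankar in positive characteristic \cite{Abh}, Lipman proved termination for all excellent surfaces \cite{Lip78} (see also \cite{Art86} and \cite[Thm.~8.3.44]{Liu}). We call the outcome the \emph{Zariski--Lipman resolution}. It is canonical, it requires no embedding, and it is the standard way to construct regular models of curves over discrete valuation rings (cf.\ \cite{FW}).

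In this article we determine how long the process can be. For a normal surface $X$, we write $N(X)$ for the total number of singular points that are blown up. This number also bounds the number of rounds, if all singular points are blown up simultaneously in each round. The proofs of termination rule out an infinite chain of singular points by contradiction, and they give no estimate for $N(X)$.

\subsection{}
Some special cases are well understood. For a rational singularity, Tjurina \cite{Tju} and Lipman \cite[Thm.~4.1]{Lip69} showed that the process yields the minimal resolution. For double points it yields the classical canonical resolution, which was compared with the minimal one by Laufer \cite{Lau78} (see also \cite{CF}).

In general, the maximal ideal has base points on the minimal resolution. A normalized blow-up then creates superfluous curves, and the new singularities can have larger resolution graphs than the old one. For the \emph{first} normalized blow-up of a complex singularity, Belotto da Silva, Fantini, N\'emethi and Pichon bounded the number of base points in terms of the link \cite[\S4]{BFNP}. Nagy and N\'emethi described these base points for generic analytic structures with rational homology sphere link \cite{NN}. There are also quantitative results for other resolution algorithms, see e.g.\ \cite{PT,BGMW}. To our knowledge, no bound for the whole Zariski--Lipman process was available for arbitrary singularities, even over $\mathbb{C}$.

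\subsection{}
The problem is local, so let $X$ be the spectrum of an excellent normal local ring of dimension two, with arbitrary residue field. Let $Y\to X$ be its minimal resolution, $r$ the number of exceptional curves on $Y$, and $p_g$ the length of $H^1(Y,\cO_Y)$. Our main result is the following (cf.\ Theorem \ref{thm:main}).

\begin{theorem}\label{thm:intro}
The Zariski--Lipman resolution of $X$ is obtained from the minimal resolution by at most $8p_g$ blow-ups of closed points. In particular,
$$N(X)\leq r+8p_g.$$
\end{theorem}

For $p_g=0$ this is the theorem of Tjurina and Lipman. Both terms have the correct order of growth. There are singularities with $p_g=0$ and $N(X)=r$ arbitrarily large, and singularities with $r=1$ and $N(X)>p_g/3$ for arbitrarily large $p_g$ (Section \ref{sec:examples}).

\subsection{}
The proof compares two orthogonal systems of cycles on the Zariski--Lipman resolution $W$. The first consists of the cycles $M_x$ cut out by the singular points $x$ that are blown up. The second consists of the total exceptional divisors of the blow-ups in $W\to Y$. We push a random sum of the $M_x$ forward to $Y$. On average, each blow-up in $W\to Y$ lowers the Euler characteristic of this cycle by at least $1/4$, whereas the Euler characteristic of an effective cycle on $Y$ is at least $-p_g$.

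This argument loses a constant for every step that has base points but does not lower the geometric genus. The second ingredient is a geometric argument showing that there are at most $2p_g$ such steps.

\subsection{}
Theorem \ref{thm:intro} leads to bounds in terms of the topology or of an equation. Let $K$ be the canonical cycle on $Y$. In Section \ref{sec:applications} we prove the following statements.

\begin{corollary}
\leavevmode
\begin{enumerate}
\item We have $N(X)\leq r-\frac92K^2$. For a complex singularity, the right hand side depends only on the oriented link.
\item For an isolated singularity in $\mathbb{C}^3$ with Milnor number $\mu$, we have $N(X)\leq 2\mu+\mu'$, where $\mu'$ is the Milnor number of a general plane section.
\item For a normal surface $X\subset\mathbb{P}^3$ of degree $d$ over an algebraically closed field, we have $N(X)<2d^3$.
\end{enumerate}
\end{corollary}

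For arithmetic surfaces, the natural measure of the input is the discriminant. Deligne's Riemann--Roch isomorphism \cite{Del} and Saito's conductor formula \cite{Sai} relate it to $r$, $p_g$ and $K^2$, as explained by Eriksson \cite{Eri} and by Eriksson, Halle and Nicaise \cite{EHN}. We complement this relation with a bound for $-K^2$, and obtain the following result (cf.\ Theorem \ref{thm:arith}).

\begin{theorem}
Let $A$ be an excellent discrete valuation ring with perfect residue field and valuation $v$. Let $\cC\subset\mathbb{P}^2_A$ be a normal flat curve with smooth generic fiber, defined by a form $F$ of degree at least $3$. Then
$$N(\cC)\leq 2\,v(\disc F).$$
\end{theorem}

The constant depends neither on the degree nor on the residue characteristic.

\subsection{}
Section \ref{sec:prelim} fixes notation. Section \ref{sec:tree} introduces the cycles $M_x$ and the base points. In Section \ref{sec:neutral} we count the steps that have base points and preserve the geometric genus, and in Section \ref{sec:main} we prove the main theorem. Sections \ref{sec:applications} and \ref{sec:arith} contain the applications, and Section \ref{sec:examples} the examples.

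\subsection{}
We do not determine the best constant in Theorem \ref{thm:intro}. Example \ref{ex:two} shows that the constant $8$ in its first assertion cannot be replaced by a number smaller than $2$. It would be interesting to know whether $2$ suffices.

\section{Preliminaries}\label{sec:prelim}

\subsection{Models and cycles}

\subsubsection{}
Unless otherwise stated, $(R,\fm,k)$ is an excellent normal local domain of dimension two which is not regular. We put $X=\Spec R$ and denote the closed point by $o$. A \emph{model} is an integral normal scheme $V$ with a proper birational morphism to $X$. An \emph{exceptional curve} is an integral curve in the fiber over $o$. The local ring $\cO_x$ of a closed point $x\in V$ is again excellent and normal of dimension two. We write $\fm_x$ for its maximal ideal and set $d_x=[k(x):k]$.

All lengths are taken over $R$, and $h^i$ denotes the length of $H^i$. The fibers of $V\to X$ have dimension at most one, so $H^2$ vanishes on coherent sheaves. In particular, $H^1(V,\cO_V)$ surjects onto $H^1(Z,\cO_Z)$ for every closed subscheme $Z$ of $V$.

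\subsubsection{}
For an effective Cartier divisor $D$ on $V$ supported over $o$, we put $\chi(D)=h^0(\cO_D)-h^1(\cO_D)$. If $g\colon V'\to V$ is a morphism of models, then
\begin{equation}\label{eq:pullback}
\chi(g^*D)=\chi(D).
\end{equation}
This follows from the projection formula, because $g_*\cO_{V'}=\cO_V$ and $R^1g_*\cO_{V'}$ has finite support.

\subsubsection{}
Suppose that $V$ is regular. A \emph{cycle} is an integral combination of exceptional curves. The intersection form on cycles, with degrees computed over $k$, is negative definite, and
\begin{equation}\label{eq:quadratic}
\chi(D+D')=\chi(D)+\chi(D')-D\cdot D'
\end{equation}
for effective cycles \cite[\S\S13--14]{Lip69}. Hence there is a unique $\mathbb{Q}$-cycle $K_V$, the \emph{canonical cycle}, such that $\chi(D)=-\frac12D\cdot(D+K_V)$. We use this expression to define $\chi$ on all cycles. Formulas \eqref{eq:pullback} and \eqref{eq:quadratic} remain valid.

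\subsubsection{}
A morphism $\sigma\colon V'\to V$ of regular models is a composition of blow-ups of closed points \cite[Thm.~4.1]{Lip69}. For each center $P$, let $\cE_P$ be the total transform on $V'$ of its exceptional curve. Then $\cE_P^2=-d_P$ and $\chi(\cE_P)=d_P$. Every cycle $D$ on $V'$ has an orthogonal decomposition
$$D=\sigma^*\sigma_*D+\sum_P\beta_P(D)\,\cE_P,$$
where each $\beta_P$ is an integer valued linear form. It follows that
\begin{equation}\label{eq:blowdown}
\chi(\sigma_*D)=\chi(D)-\sum_P d_P\,\frac{\beta_P(D)(\beta_P(D)+1)}{2}.
\end{equation}

\subsection{Invariants of the singularity}

\subsubsection{}
Every model has a minimal resolution, through which all of its resolutions factor \cite[Cor.~27.3]{Lip69}. We denote the minimal resolution of $X$ by $Y$ and its number of exceptional curves by $r$. We write $K=K_Y$. By the contraction criterion \cite[Thm.~27.1]{Lip69}, we have $K\cdot E\geq0$ for every exceptional curve $E$ on $Y$. Set
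$$p_g=h^1(Y,\cO_Y),\qquad \kappa=-K^2,\qquad p_a=1-\min_{D>0}\chi(D),$$
where $D$ runs over the non-zero effective cycles on $Y$. The geometric genus $p_g$ can be computed on any regular model. The number $p_a$ is Wagreich's arithmetic genus \cite{Wag}. We recall a standard fact (cf.\ \cite{Art66}).

\begin{lemma}\label{lem:cohcycle}
Assume that $p_g>0$. There is a cycle $C>0$ on $Y$ such that $h^1(\cO_C)=p_g$ and $(K+C)\cdot C\geq0$. Moreover, $1\leq p_a\leq p_g$.
\end{lemma}

\begin{proof}
By the theorem on formal functions, there is an effective cycle $C$ with $h^1(\cO_C)=p_g$. Choose a minimal one, and let $E$ be a component. The exact sequence
$$0\to\cO_E(E-C)\to\cO_C\to\cO_{C-E}\to0$$
shows that $H^1(\cO_E(E-C))\neq0$. By duality on $E$, we get $(E-C)\cdot E\leq-2\chi(E)=(E+K)\cdot E$, that is, $(K+C)\cdot E\geq0$. Thus $(K+C)\cdot C\geq 0$, so that $\chi(C)\leq0$ and $p_a\geq1$. Finally, every $D>0$ satisfies $h^0(\cO_D)\geq1$ and $h^1(\cO_D)\leq p_g$, whence $p_a\leq p_g$.
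\end{proof}

\section{The tree of normalized blow-ups}\label{sec:tree}

In this section we attach a cycle and a set of base points to each step of the Zariski--Lipman process.

\subsection{Infinitely near singular points}

\subsubsection{}
Put $X^{(0)}=X$, and let $X^{(i+1)}$ be the normalization of the blow-up of $X^{(i)}$ along its reduced singular locus. By \cite{Lip78}, this sequence stabilizes at a regular model $W$. Let $T$ be the disjoint union of the singular loci of the $X^{(i)}$, so that $N(X)=|T|$. We write $x\leq y$ if $y$ maps to $x$. This makes $T$ a finite tree with root $o$. The subtree $\{y\mid y\geq x\}$ is the tree associated with $\Spec\cO_x$.

We call $U\subset T$ \emph{initial} if it contains all predecessors of each of its elements. Performing the normalized blow-ups at the points of $U$ one at a time, in any order compatible with $\leq$, yields a model $X_U$. Its singular points are the minimal elements of $T\setminus U$, and $X_T=W$.

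\subsubsection{}
For $x\in T$, let $X'_x$ be the normalized blow-up of $\Spec\cO_x$ at its closed point, and put $\Delta_x=h^1(X'_x,\cO_{X'_x})$. This is a non-negative multiple of $d_x$. The Leray spectral sequence and the vanishing of $H^2$ give
\begin{equation}\label{eq:leray}
h^1(X_U,\cO_{X_U})=\sum_{x\in U}\Delta_x,\qquad\text{and in particular}\qquad p_g=\sum_{x\in T}\Delta_x.
\end{equation}

\begin{definition}
A point $x\in T$ is \emph{neutral} if $\Delta_x=0$.
\end{definition}

In the terminology of Okuma, Watanabe and Yoshida \cite{OWY}, this means that $\fm_x$ is a $p_g$-ideal. The convexity argument in the next proof is familiar from that theory.

\subsection{The cycles of the maximal ideals}

The ideal of a point $x\in T$ generates an invertible ideal sheaf on $W$. We write it as $\cO_W(-M_x)$, with $M_x$ an effective cycle.

\begin{lemma}\label{lem:cycles}
\leavevmode
\begin{enumerate}
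\item If $x\neq y$, then $M_x\cdot M_y=0$.
\item If $x$ is neutral, then $\chi(M_x)=d_x$. Otherwise, $\chi(M_x)\leq0$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $x$ and $y$ are incomparable, the two cycles have disjoint supports. If $x<y$, then $M_x$ is the pullback of a Cartier divisor on a model on which $M_y$ is contracted to a point. This proves (1).

Lengths over $R$ are $d_x$ times lengths over $\cO_x$, so in (2) we may assume that $x=o$. Write $\fm\cO_{X'_o}=\cO(-Z)$ and $h(n)=h^1(X'_o,\cO(-nZ))$. We have $H^0(X'_o,\cO(-Z))=\fm$. The cohomology sequence of $Z$ and \eqref{eq:pullback} therefore give
$$\chi(M_o)=\chi(Z)=1-\big(h(0)-h(1)\big).$$
The line bundle $\cO(-Z)$ is ample and globally generated. The flat base change $R\to R[t]_{\fm R[t]}$ preserves lengths and makes the residue field infinite. After this base change, $\cO(-Z)$ is generated by two sections, because the closed fiber has dimension one. The Koszul sequences
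$$0\to\cO(-nZ)\to\cO(-(n+1)Z)^{\oplus2}\to\cO(-(n+2)Z)\to0$$
then show that $2h(n+1)\leq h(n)+h(n+2)$. So the differences $h(n)-h(n+1)$, for $n\geq 0$, form a non-increasing sequence. Since $h(n)=0$ for large $n$, they are non-negative and their sum is $h(0)=\Delta_o$. Hence $h(0)-h(1)$ is zero if $o$ is neutral, and positive otherwise.
\end{proof}

\subsection{Base points}

\subsubsection{}\label{sss:basepoints}
Let $Y_x$ and $Y'_x$ be the minimal resolutions of $\Spec\cO_x$ and $X'_x$. The morphism $Y'_x\to Y_x$ is a composition of blow-ups of closed points. We denote the set of centers by $B_x$, and call them the \emph{base points} of $x$.

Enumerate $T=\{x_1,x_2,\ldots\}$ compatibly with $\leq$. Let $X_i$ be the model attached to $\{x_1,\ldots,x_i\}$, and let $Y_i$ be its minimal resolution. Then $Y_i\to Y_{i-1}$ consists of the blow-ups at the points of $B_{x_i}$. Consequently, the set of centers of
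$$\sigma\colon W\to Y$$
is the disjoint union $B$ of the sets $B_x$. The number that we want to bound is
$$b(X)=\sum_{P\in B}d_P.$$

\begin{lemma}\label{lem:basepoint}
If $P\in B_x$, then $\fm_x\cO_P$ is not principal, and $\beta_P(M_x)\geq1$.
\end{lemma}

\begin{proof}
Starting from $Y_x$, blow up only those points of $B_x$ at which $\fm_x$ is not principal. This makes sense, because a principal ideal stays principal at all infinitely near points. The ideal $\fm_x$ becomes invertible on the resulting regular scheme. This scheme is therefore a resolution of $X'_x$, so it dominates $Y'_x$. Hence no point of $B_x$ was omitted.

We can now write $\fm_x\cO_P=fI$, where $f$ is a local equation of the push-forward of $M_x$ and $I$ is $\fm_P$-primary. The coefficient $\beta_P(M_x)$ is the $\fm_P$-adic order of $I$, which is positive.
\end{proof}

\section{Neutral points}\label{sec:neutral}

By \eqref{eq:leray}, at most $p_g$ points of $T$ are not neutral. There can be arbitrarily many neutral points, but we show in this section that few of them have base points. We put
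$$T_0=\{x\in T\mid x\text{ is neutral and }B_x\neq\emptyset\}.$$

\subsection{Curves on models without cohomology}

\begin{lemma}\label{lem:curves}
Let $V$ be a model with $H^1(V,\cO_V)=0$, and let $z\in V$ be a closed point.
\begin{enumerate}
\item Let $F$ be an exceptional curve through $z$, with normalization $\nu\colon\widetilde F\to F$. Then $\fm_z$ generates the maximal ideal at every point of $\widetilde F$ above $z$.
\item Let $F_1$ and $F_2$ be distinct exceptional curves through $z$. Then their strict transforms on the normalized blow-up of $z$ do not meet above $z$.
\end{enumerate}
\end{lemma}

\begin{proof}
We first note that a non-zero finite $k$-algebra $A$ which is the sum of two subfields $k_1,k_2\supset k$ is a field. Indeed, suppose that $[k_1:k]\geq[k_2:k]$. Then $\dim_kA$ is a multiple of $[k_1:k]$ and is smaller than $2[k_1:k]$, so $A=k_1$.

Since $H^1(F,\cO_F)=0$, the field $H^0(\widetilde F,\cO_{\widetilde F})$ surjects onto the stalk of $\nu_*\cO_{\widetilde F}/\cO_F$ at $z$. Thus the algebra of the fiber $\nu^{-1}(z)$ is the sum of this field and $k(z)$. It is therefore a field, which proves (1).

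For (2), consider the exact sequence
$$0\to\cO_{F_1\cup F_2}\to\cO_{F_1}\oplus\cO_{F_2}\to\cO_{F_1\cap F_2}\to0.$$
As $H^1(\cO_{F_1\cup F_2})=0$, the algebra of $F_1\cap F_2$ is the sum of the fields $H^0(\cO_{F_1})$ and $H^0(\cO_{F_2})$, so it is a field. This means that the ideals $I_1,I_2\subset\cO_z$ of the two curves satisfy $I_1+I_2=\fm_z$. At a point $y$ of the normalized blow-up above $z$, the principal ideal $\fm_z\cO_y$ is then generated by an element of some $I_j$. If the strict transform of $F_j$ passed through $y$, it would be contained in the fiber over $z$, which is absurd.
\end{proof}

\subsection{The curve of a last base point}

For each $x\in T_0$, factor $Y'_x\to Y_x$ into blow-ups, and let $F_x\subset Y'_x$ be the exceptional curve of the last one. By Lemma \ref{lem:basepoint}, the line bundle $\fm_x\cO_{Y'_x}$ has positive degree on $F_x$. Hence the image of $F_x$ in $X'_x$ is a curve. We say that a point $y>x$ of $T$ \emph{lies on} $F_x$ if it belongs to the strict transform of this curve. In that case, every $z$ with $x<z<y$ also lies on $F_x$.

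\begin{prop}\label{prop:meets}
For every $x\in T_0$, there is a point lying on $F_x$ which is not neutral.
\end{prop}

\begin{proof}
We may assume that $x=o$. Write $F=F_o$, and let $P\in B_o$ be the point whose blow-up creates $F$. Let $U$ consist of $o$ and all points lying on $F$. This set is initial, so we can choose the enumeration in \ref{sss:basepoints} such that $U=\{x_1,\ldots,x_n\}$. Suppose that all points of $U$ are neutral. Then $H^1(X_i,\cO_{X_i})=0$ for $i\leq n$, by \eqref{eq:leray}.

We claim that $Y_i\to Y_1$ is an isomorphism over a neighbourhood of $F$, for $1\leq i\leq n$. Suppose that $i\geq2$ and that the claim holds for $i-1$. Then $F\cong\mathbb{P}^1_{k(P)}$ is a curve on $Y_{i-1}$, and it is the normalization of its image in $X_{i-1}$. Let $Q\in F$ be a point above $z=x_i$, and let $\cO_Q$ be the local ring of $Y_{i-1}$ at $Q$. By Lemma \ref{lem:curves}(1), the ideal $\fm_z\cO_Q$ contains an element $u\notin\fm_Q^2$. Since $z$ is a normal singular point, the fiber of $Y_{i-1}$ over $z$ is connected of dimension one. So $\fm_z\cO_Q\subset(t)$, where $t\in\fm_Q$ is a local equation for a component of this fiber. It follows that $u$ is a unit times $t$, and that $\fm_z\cO_Q=(t)$. By Lemma \ref{lem:basepoint}, the point $Q$ is not blown up in $Y_i\to Y_{i-1}$. This proves the claim.

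By the definition of $U$, the model $X_n$ is regular along the image of $F$. Thus $Y_n\to X_n$ is an isomorphism near $F$, and $F$ is a Cartier divisor on $X_n$ with $F^2=-d_P$ and $\chi(F)=d_P$. Write $\fm\cO_{X_n}=\cO(-Z)$ and $m=\beta_P(M_o)\geq1$, so that $Z\cdot F=-md_P$. The point $P$ lies on an exceptional curve, so the multiplicity of $Z$ along $F$ is at least $m+1$. Hence $D=Z-F$ is a non-zero effective Cartier divisor on $X_n$. As $H^1(\cO_D)=0$, we have $\chi(D)\geq1$. Computing on $Y_n$, and using Lemma \ref{lem:cycles}, we find
$$1=\chi(Z)=\chi(D)+\chi(F)-(Z-F)\cdot F=\chi(D)+md_P\geq2.$$
This is a contradiction.
\end{proof}

\subsection{Counting neutral points}

\begin{prop}\label{prop:neutral}
We have $\sum_{x\in T_0}d_x\leq2p_g$.
\end{prop}

\begin{proof}
For $x\in T_0$, let $\varphi(x)$ be a minimal element among the non-neutral points lying on $F_x$. It exists by Proposition \ref{prop:meets}. All points $z$ with $x\leq z<\varphi(x)$ are neutral.

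We show that each fiber of $\varphi$ has at most two elements. The predecessors of a point are totally ordered, so otherwise there are $x<x'<x''$ with the same image $y$. Let $z$ be the immediate predecessor of $y$. Then $z\geq x''>x'$. Starting from $\Spec\cO_x$, perform the normalized blow-ups at the points $w$ with $x\leq w<z$. These points are neutral, so we obtain a model $V$ of $\Spec\cO_x$ with $H^1(V,\cO_V)=0$. The curves $F_x$ and $F_{x'}$ give exceptional curves on $V$. They are distinct, because only the second one is contracted to $x'$. Both pass through $z$, and their strict transforms on the normalized blow-up of $z$ both pass through $y$. This contradicts Lemma \ref{lem:curves}(2).

Finally, $d_x\leq d_{\varphi(x)}\leq\Delta_{\varphi(x)}$, and the result follows from \eqref{eq:leray}.
\end{proof}

\section{The linear bound}\label{sec:main}

A base point $P\in B_x$ contributes to \eqref{eq:blowdown} when $D=M_x$. For a sum of several cycles $M_y$ this contribution can disappear, since the numbers $\beta_P(M_y)$ can be negative. We avoid the cancellation by taking a random sum.

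\subsection{An averaging lemma}

\begin{lemma}\label{lem:average}
Let $c_1,\ldots,c_n$ be integers, at least one of which is positive. Let $\epsilon_1,\ldots,\epsilon_n$ be independent and uniformly distributed in $\{0,1\}$, and put $\beta=\sum\epsilon_ic_i$. Then the expected value of $\beta(\beta+1)/2$ is at least $1/4$.
\end{lemma}

\begin{proof}
Put $s=\sum c_i$ and $q=\sum c_i^2$. The variable $\beta$ has mean $s/2$ and variance $q/4$, so the expected value in question is
$$\frac{q+(s+1)^2-1}{8}.$$
This is at least $1/4$ if $q\geq3$. If $q\leq2$, then up to order the non-zero $c_i$ are $(1)$, $(1,1)$ or $(1,-1)$. The corresponding values are $1/2$, $5/4$ and $1/4$.
\end{proof}

\subsection{The main result}

\begin{theorem}\label{thm:main}
If $p_g=0$, then $b(X)=0$. If $p_g>0$, then
$$b(X)\leq4(p_g+p_a-1)\leq8p_g-4.$$
In both cases, $N(X)\leq r+b(X)\leq r+8p_g$.
\end{theorem}

\begin{proof}
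If $p_g=0$, then all points are neutral and $T_0$ is empty by Proposition \ref{prop:neutral}. Hence $B$ is empty.

Assume that $p_g>0$. For the points $x\in T$ with $B_x\neq\emptyset$, choose $\epsilon_x\in\{0,1\}$ independently and uniformly, and consider the effective cycle
$$D=\sum_{B_x\neq\emptyset}\epsilon_xM_x$$
on $W$. By Lemma \ref{lem:cycles}(1) and \eqref{eq:quadratic}, we have $\chi(D)=\sum\epsilon_x\chi(M_x)$. Lemma \ref{lem:cycles}(2) and Proposition \ref{prop:neutral} bound the expected value:
$$\mathbb{E}\,\chi(D)\leq\frac12\sum_{x\in T_0}d_x\leq p_g.$$

Every $P\in B$ belongs to some $B_x$, and then $\beta_P(M_x)\geq1$ by Lemma \ref{lem:basepoint}. So Lemma \ref{lem:average} applies to $\beta_P(D)=\sum\epsilon_y\beta_P(M_y)$. Taking expected values in \eqref{eq:blowdown}, we get
$$\mathbb{E}\,\chi(\sigma_*D)\leq p_g-\frac{b(X)}{4}.$$
On the other hand, $\sigma_*D$ is an effective cycle on $Y$, so $\chi(\sigma_*D)\geq1-p_a$. This also holds when $\sigma_*D=0$, because $p_a\geq1$ by Lemma \ref{lem:cohcycle}. We conclude that $b(X)\leq4(p_g+p_a-1)$. The same lemma gives $p_a\leq p_g$.

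Lastly, each normalized blow-up creates at least one exceptional curve, and $W$ has exactly $r+|B|$ exceptional curves. Thus $N(X)\leq r+|B|\leq r+b(X)$.
\end{proof}

\begin{remark}\label{rem:global}
For an excellent normal Noetherian scheme $X$ of dimension two, we define $N(X)$, $r$, $p_g$, $K$ and $\kappa$ by summing over the singular points. The inequality $N(X)\leq r+8p_g$ then holds as well.
\end{remark}

\section{Bounds in terms of the topology and the degree}\label{sec:applications}

\subsection{A bound by the intersection lattice}

We first bound $p_g$ by $\kappa$. This local inequality of Noether type is probably known to experts, and we include a proof which is valid over any residue field. The decomposition used in the following lemma is due to Ramanujam \cite{Ram}.

\begin{lemma}\label{lem:ramanujam}
Every cycle $D>0$ on $Y$ satisfies $h^0(\cO_D)\leq-D^2$.
\end{lemma}

\begin{proof}
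If $H^0(\cO_D)$ is a field $k'$, then $D$ is a $k'$-scheme. Hence the positive number $-D^2=\chi(\cO_D(-D))-\chi(\cO_D)$ is a multiple of $[k':k]=h^0(\cO_D)$.

Otherwise, choose a non-zero non-unit $s\in H^0(\cO_D)$. It vanishes at some point, and therefore on a reduced component of $D$. Let $D_1\leq D$ be a maximal effective cycle on which $s$ vanishes, and put $D_2=D-D_1$. Both cycles are non-zero. By maximality, $s$ is a section of $\cO_{D_2}(-D_1)$ which generates this sheaf at the generic points of $D_2$. It defines an injection $\cO_{D_2}\to\cO_{D_2}(-D_1)$ whose cokernel has length $-D_1\cdot D_2\geq0$. By induction on $D$,
\begin{align*}
h^0(\cO_D)&\leq h^0(\cO_{D_1})+h^0(\cO_{D_2})-D_1\cdot D_2\\
&\leq-D_1^2-D_2^2-D_1\cdot D_2\leq-D^2.\qedhere
\end{align*}
\end{proof}

\begin{corollary}\label{cor:kappa}
We have $p_g\leq\kappa$ and $b(X)\leq\frac92\kappa$. In particular, $N(X)\leq r+\frac92\kappa$.
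\end{corollary}

\begin{proof}
We may assume that $p_g>0$. Let $C$ be the cycle of Lemma \ref{lem:cohcycle}. Lemma \ref{lem:ramanujam} gives
$$p_g=h^0(\cO_C)-\chi(C)\leq\tfrac12(K\cdot C-C^2).$$
Adding the non-negative number $\frac32(K+C)\cdot C$, we find
$$p_g\leq2K\cdot C+C^2=(K+C)^2+\kappa\leq\kappa.$$
Moreover, $\chi(D)=-\frac12(D+\frac12K)^2-\frac18\kappa$ for every cycle $D$, so $p_a-1\leq\frac18\kappa$. Now apply Theorem \ref{thm:main}.
\end{proof}

\subsection{Complex singularities}

\subsubsection{}
Let $R$ be the local ring of a normal complex analytic surface singularity. The numbers $r$ and $\kappa$ can be read off from the dual graph of the minimal good resolution, and this graph is determined by the oriented link \cite{Neu}. So Corollary \ref{cor:kappa} is a topological bound.

It also shows that at most $\frac92\kappa$ blow-ups of the minimal good resolution are needed to dominate $W$. For a given link, there are therefore only finitely many possible dual graphs for the minimal good resolution dominating $W$. For the first normalized blow-up in place of $W$, this finiteness was proved in \cite[\S4]{BFNP}.

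\subsubsection{}
For hypersurfaces, we can express the bound in terms of Milnor numbers.

\begin{corollary}
Let $X$ be an isolated surface singularity $\{f=0\}\subset(\mathbb{C}^3,0)$ with Milnor number $\mu$, and let $\mu'$ be the Milnor number of a general plane section. Then $N(X)\leq2\mu+\mu'$.
\end{corollary}

\begin{proof}
Let $E$ be the reduced exceptional divisor on $Y$. Laufer's formula \cite{Lau77} reads $\mu=12p_g-\kappa+r-b_1(E)$. Since $b_1(E)\leq2h^1(\cO_E)\leq2p_g$, we get $r+10p_g\leq\mu+\kappa$.

The ideal $J\subset R$ of the partial derivatives of $f$ has multiplicity $\mu+\mu'$ \cite[Ch.~II, \S1]{Tei}. Choose a regular model $\tau\colon V\to Y$ on which $J\cO_V=\cO(-D)$ is invertible, so that $-D^2=\mu+\mu'$. The residue form $dx\wedge dy/f_z$ has divisor $K$ on $Y$, and K\"ahler $2$-forms on $X$ pull back to regular forms. Hence $G=D+\tau^*K$ is effective. Both $-D$ and $\tau^*K$ have non-negative degree on all exceptional curves, so
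$$0\leq G\cdot(\tau^*K-D)=-\kappa-D^2.$$
Thus $\kappa\leq\mu+\mu'$, and we conclude by Theorem \ref{thm:main}.
\end{proof}

\subsection{Surfaces in projective space}

\begin{corollary}
Let $X\subset\mathbb{P}^3$ be a normal surface of degree $d$ over an algebraically closed field of any characteristic. Then
$$N(X)\leq2(d-1)^3+(d-1).$$
\end{corollary}

\begin{proof}
We use the notation of Remark \ref{rem:global}. Let $Y$ be the minimal resolution and $H$ the pullback of the hyperplane class, so that $\omega_Y=(d-4)H+K$. By Mori's cone theorem \cite{Mor}, the closed cone of curves of $Y$ is generated by its $\omega_Y$-non-negative part and by curves $\ell$ with $-3\leq\omega_Y\cdot\ell<0$. Such a curve is not contracted in $X$, so $H\cdot\ell\geq1$. Hence $\omega_Y+3H$ is nef, and
$$0\leq(\omega_Y+3H)^2=d(d-1)^2-\kappa.$$

We have $\chi(\cO_Y)=1+\binom{d-1}{3}-p_g$. Noether's formula gives, for the $\ell$-adic Betti numbers of $Y$,
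$$2-2b_1+b_2=12\chi(\cO_Y)-\omega_Y^2=d^3-4d^2+6d-12p_g+\kappa.$$
Here $b_2\geq r+1$. Moreover, $b_1\leq2h^1(\cO_Y)\leq2p_g$, because $H^1(X,\cO_X)=0$. Therefore
$$r+8p_g\leq d^3-4d^2+6d-3+d(d-1)^2=2(d-1)^3+(d-1).\qedhere$$
\end{proof}

The exponent $3$ is optimal, since there are complex surfaces of degree $d$ with asymptotically $\frac{5}{12}d^3$ nodes \cite{Chm}.

\section{Plane curves over a discrete valuation ring}\label{sec:arith}

In this section, $A$ is an excellent discrete valuation ring with perfect residue field and valuation $v$. We fix a primitive form $F\in A[x_0,x_1,x_2]$ of degree $d\geq3$, and we assume that the curve $\cC\subset\mathbb{P}^2_A$ defined by $F$ is normal with smooth generic fiber. Its special fiber need not be reduced. The discriminant $\disc$ is the irreducible polynomial over $\mathbb{Z}$ in the coefficients of a ternary form whose vanishing detects singular curves in every characteristic \cite{Dem}.

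\subsection{Two formulas for the discriminant}

\subsubsection{}
The map from $A$ to the completion of its strict henselization is regular and faithfully flat. Base change along it preserves normality and commutes with the Zariski--Lipman process. It does not change $v(\disc F)$, and it can only increase $N(\cC)$. We therefore assume from now on that $A$ is complete with algebraically closed residue field $k$.

Let $\pi\colon\cY\to\cC$ be the minimal resolution, and let $H$ be the pullback of $\cO(1)$. With the notation of Remark \ref{rem:global}, we have $\omega_{\cY/A}=(d-3)H+K$. Let $C$ be the geometric generic fiber, of genus $g\geq1$. The Artin conductor of $\cY$ is defined in terms of $\ell$-adic Euler characteristics and the Swan conductor by
$$-\Art(\cY)=\chi_\ell(\cY_k)-\chi_\ell(C)+\operatorname{Sw}H^1(C,\mathbb{Q}_\ell).$$
The special fiber has at least $r+1$ components, and its first Betti number is at most $2g$. Hence
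\begin{equation}\label{eq:artin}
-\Art(\cY)\geq r.
\end{equation}

\subsubsection{}
The conormal map defines a section $dF$ of the rank two bundle $\mathcal{V}=\Omega^1_{\mathbb{P}^2/A}(d)|_{\cC}$, whose determinant is $\cO(2d-3)$. The ideal $J$ of its zero scheme is generated by the three partial derivatives of $F$. We write
$$J\cO_{\cY}=I\cdot\cO_{\cY}(-D),$$
where $D$ is an effective divisor supported on the special fiber and $I$ is an ideal of finite colength.

The first formula below is Eriksson's formula for normal models \cite{Eri} (see also \cite[Prop.~5.1]{EHN}), and the second is a form of his description of the discriminant as a localized Chern class. We give the argument in the form that we need.

\begin{prop}\label{prop:disc}
The following identities hold:
\begin{enumerate}
\item $v(\disc F)=-\Art(\cY)+12p_g-\kappa$;
\item $v(\disc F)=\big((2d-3)H-D\big)\cdot D+\operatorname{length}(\cO_{\cY}/I)$.
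\end{enumerate}
\end{prop}

\begin{proof}
For a proper flat family of Gorenstein curves, let $\lambda$ be the determinant of the cohomology of the structure sheaf, and $\langle\omega,\omega\rangle$ the Deligne pairing of the dualizing sheaf with itself. For smooth families, Deligne's isomorphism \cite{Del} trivializes $\lambda^{\otimes12}\otimes\langle\omega,\omega\rangle^{-1}$, compatibly with base change. Let $\delta(\cC)$ and $\delta(\cY)$ be the valuations of this trivialization with respect to our two models. Saito's theorem \cite{Sai} states that $\delta(\cY)=-\Art(\cY)$, because $\cY$ is regular. Passing from $\cY$ to $\cC$ enlarges the lattice $\lambda$ by the length $p_g$ of $R^1\pi_*\cO_{\cY}$, and the lattice $\langle\omega,\omega\rangle$ by $-K^2=\kappa$. Thus
$$\delta(\cC)=-\Art(\cY)+12p_g-\kappa.$$

Next, let $\mathcal{K}=[\det\mathcal{V}^\vee\to\mathcal{V}^\vee\to\cO_{\cC}]$ be the Koszul complex of $dF$, in degrees $-2,-1,0$. It is exact on the generic fiber. Let $\gamma(\cC)$ be the alternating sum of the lengths of its hypercohomology modules. Since $\mathcal{K}$ has rank $0$ and $R^1\pi_*\cO_{\cY}$ has finite support, we can compute $\gamma(\cC)$ from $\pi^*\mathcal{K}$. On $\cY$, the section $dF$ comes from a section of $\pi^*\mathcal{V}(-D)$ with isolated zeros, whose Koszul complex is a resolution of $\cO_{\cY}/I$. So the cohomology sheaves of $\pi^*\mathcal{K}$ are $\cO_{\cY}/I(-D)$ in degree $0$ and $\cO_D(D-(2d-3)H)$ in degree $-1$. It follows that $\gamma(\cC)$ is the right hand side of (2).

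It remains to identify $\delta(\cC)$ and $\gamma(\cC)$ with $v(\disc F)$. Consider the universal curve over the projective space over $\mathbb{Z}$ of ternary forms of degree $d$. Deligne's trivialization, and the canonical trivialization of the determinant of the cohomology of the universal Koszul complex \cite{KM}, are rational sections of line bundles on this space. Both are invertible away from the prime divisor $\{\disc=0\}$. By compatibility with base change, there are integers $m$ and $m'$, depending only on $d$, such that $\delta(\cC)=m\,v(\disc F)$ and $\gamma(\cC)=m'\,v(\disc F)$. For a family over $\mathbb{C}[[t]]$ meeting the discriminant transversally at a general point, the total space is regular and the special fiber has a single node. In that case $\delta=\gamma=1$, so $m=m'=1$.
\end{proof}

\subsection{The bound by the discriminant}

The negative term in Proposition \ref{prop:disc}(1) is controlled by the second formula.

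\begin{prop}\label{prop:kappadisc}
We have $\kappa\leq v(\disc F)$.
\end{prop}

\begin{proof}
On a standard affine chart $f(x,y)=0$ of $\cC$, the sheaf $\omega_{\cC/A}$ has a generator $\eta$ with $dx=f_y\eta$ and $dy=-f_x\eta$. Over this chart, the divisor of $\eta$ as a rational section of $\omega_{\cY/A}$ is $K$. The forms $dx$ and $dy$ are regular sections of $\omega_{\cY/A}$, via the canonical map $\Omega^1_{\cY/A}\to\omega_{\cY/A}$ \cite[Cor.~6.4.13]{Liu}. Hence $G=D+K$ is effective.

Put $L=(d-1)H-D$. The partial derivatives of $F$ generate $L$ away from finitely many points, so $L\cdot G\geq0$. Using Proposition \ref{prop:disc}(2) and $H\cdot K=0$, we find
\begin{align*}
v(\disc F)&\geq L\cdot D+(d-2)H\cdot D\\
&\geq-L\cdot K+(d-2)H\cdot G\\
&=\kappa+G\cdot K+(d-2)H\cdot G\\
&=\kappa+G\cdot(\omega_{\cY/A}+H).
\end{align*}
It suffices to check that $(\omega_{\cY/A}+H)\cdot E\geq0$ for every component $E$ of $\cY_k$. If $\pi$ contracts $E$, this follows from the minimality of $\pi$. Otherwise $H\cdot E\geq1$. If $E^2<0$, adjunction gives $\omega_{\cY/A}\cdot E\geq-1$. If $E^2=0$, then $\cY_k$ is a multiple of $E$, and $\omega_{\cY/A}\cdot E\geq0$ because $g\geq1$.
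\end{proof}

\begin{theorem}\label{thm:arith}
We have $N(\cC)\leq2\,v(\disc F)$.
\end{theorem}

\begin{proof}
Combining Theorem \ref{thm:main}, inequality \eqref{eq:artin} and Propositions \ref{prop:disc} and \ref{prop:kappadisc}, we obtain
$$N(\cC)\leq r+8p_g\leq-\Art(\cY)+12p_g=v(\disc F)+\kappa\leq2\,v(\disc F).\qedhere$$
\end{proof}

\begin{remark}
Linear growth is optimal here too. Let $\varpi$ be a uniformizer and assume that $6$ is invertible in $A$. For $n\geq2$, the cubic $y^2=x^3+x^2+\varpi^n$ has discriminant of valuation $n$ and a single singular point, of type $A_{n-1}$. So $N(\cC)=\lfloor n/2\rfloor$.
\end{remark}

\section{Examples}\label{sec:examples}

We work over $\mathbb{C}$, and show that neither term in Theorem \ref{thm:main} can be improved by more than a constant factor.

\subsection{Double points}

\begin{example}
The blow-up of a $D_m$ singularity has singular points of types $A_1$ and $D_{m-2}$ if $m\geq6$, and three points of type $A_1$ if $m=4$. For even $m$ we therefore have $p_g=0$ and $N(X)=r=m$.
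\end{example}

\begin{example}
The minimal resolution of $z^2=x^3+y^{6n}$ is a chain consisting of an elliptic $(-1)$-curve and $n-1$ rational $(-2)$-curves, and $r=p_g=\kappa=n$. The first normalized blow-up has the single singular point $z^2=y(x^3+y^{6n-3})$. The second is regular outside the chart $z^2=x^3+y^{6n-6}$. Thus $T$ is a chain with $2n=r+p_g$ elements. In particular, the number of rounds can be as large as $r+p_g$.
\end{example}

\subsection{Cones}

Let $C$ be a smooth projective curve of positive genus, and $D$ a $\mathbb{Q}$-divisor of positive degree. Put
$$X(D)=\Spec\bigoplus_{m\geq0}H^0(C,\lfloor mD\rfloor)t^m,\qquad Y(D)=\mathbf{Spec}_C\bigoplus_{m\geq0}\cO_C(\lfloor mD\rfloor)t^m.$$
The map $Y(D)\to X(D)$ contracts the zero section to the vertex, which is a singular point with $p_g=\sum_{m\geq0}h^1(C,\lfloor mD\rfloor)$ \cite{Pin}. Let $u$ be a local parameter at a point where $D$ has coefficient $\theta$. Above this point, $Y(D)$ is locally the toric surface of the cone spanned by $(0,1)$ and $(1,\theta)$, where a vector records the orders of $u$ and $t$.

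To compute the normalized blow-up of the vertex, we take the normalized blow-up of $\fm\cO_{Y(D)}$, and contract the zero section if the resulting invertible ideal has degree zero on it.

\begin{example}
Let $C$ have genus $2n$, and let $D=P_1+\cdots+P_n$ for general points $P_i$. Then $h^1(2D)=0$ and $h^0(D)=h^0(2D)=1$. The vertex of $X(D)$ has $r=1$ and $p_g=2n+n=3n$. The divisors $3D-P_i$ are non-special, so $H^0(3D)$ contains a function with a triple pole at every $P_i$.

On $Y(D)$, the maximal ideal generates $(t,t^3u^{-3})$ above each $P_i$, and $(t)$ elsewhere. Its normalized blow-up inserts the ray $(2,3)$, and the ideal becomes $(t)$ on the open subset $Y(\frac32D)$. So the vertex of $X(\frac32D)$ belongs to $T$.

On $Y(\frac32D)$, the maximal ideal of this vertex generates $(t,t^2u^{-3})$ above each $P_i$, and $(t)$ elsewhere. Its normalized blow-up inserts the ray $(1,3)$. The cone spanned by $(1,3)$ and $(2,3)$ has index $3$, so we obtain $n$ singular points away from the zero section. Hence $N(X)>n=p_g/3$, although $r=1$.
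\end{example}

\begin{example}\label{ex:two}
Let $C$ be an elliptic curve, let $P,Q\in C$ be such that $P-Q$ is not torsion, and put $D=P-\frac12Q$. Then $p_g=1$. Define points $P_0\sim2P-Q$ and $P_1\sim3P-2Q$. The four points are distinct. The graded ring of $X(D)$ is zero in degree $1$. In degrees $2$ and $3$ it is spanned by sections with a single zero, at $P_0$ and at $P_1$, respectively.

The element of degree $2$ generates $\fm\cO_{Y(D)}$ along the zero section, except at $P_0$. There the ideal is $w^2(u,w)$, where $w$ is a fiber coordinate. So $P_0$ is a base point, and the vertex of $X(D+P_0)$ belongs to $T$. The degree $1$ part of the ring of $X(D+P_0)$ is $H^0(P-Q+P_0)$, and it is spanned by a section vanishing at $P_1$. Hence $P_1$ is a base point of the second step, and $b(X)\geq2=2p_g$.
\end{example}

\begin{thebibliography}{99}

\bibitem{Abh}
S.~Abhyankar, \emph{Local uniformization on algebraic surfaces over ground fields of characteristic $p\neq0$}, Ann. of Math. (2) \textbf{63} (1956), 491--526.

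\bibitem{Art66}
M.~Artin, \emph{On isolated rational singularities of surfaces}, Amer. J. Math. \textbf{88} (1966), 129--136.

\bibitem{Art86}
M.~Artin, \emph{Lipman's proof of resolution of singularities for surfaces}, Arithmetic geometry (Storrs, 1984), Springer, 1986, pp.~267--287.

\bibitem{BFNP}
A.~Belotto da Silva, L.~Fantini, A.~N\'emethi, and A.~Pichon, \emph{Polar exploration of complex surface germs}, arXiv:2103.15444.

\bibitem{BGMW}
E.~Bierstone, D.~Grigoriev, P.~Milman, and J.~W{\l}odarczyk, \emph{Effective Hironaka resolution and its complexity}, Asian J. Math. \textbf{15} (2011), 193--228.

\bibitem{CF}
A.~Calabri and R.~Ferraro, \emph{Explicit resolutions of double point singularities of surfaces}, Collect. Math. \textbf{53} (2002), 99--131.

\bibitem{Chm}
S.~V. Chmutov, \emph{Examples of projective surfaces with many singularities}, J. Algebraic Geom. \textbf{1} (1992), 191--196.

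\bibitem{Del}
P.~Deligne, \emph{Le d\'eterminant de la cohomologie}, Contemp. Math., vol.~67, Amer. Math. Soc., 1987, pp.~93--177.

\bibitem{Dem}
M.~Demazure, \emph{R\'esultant, discriminant}, Enseign. Math. (2) \textbf{58} (2012), 333--373.

\bibitem{Eri}
D.~Eriksson, \emph{Discriminants and Artin conductors}, J. Reine Angew. Math. \textbf{712} (2016), 107--121; erratum, ibid. \textbf{814} (2024), 283--284.

\bibitem{EHN}
D.~Eriksson, L.~H. Halle, and J.~Nicaise, \emph{Base change conductors through intersection theory and quotient singularities}, arXiv preprint, 2024.

\bibitem{FW}
A.~Fr\"uhbis-Kr\"uger and S.~Wewers, \emph{Desingularization of arithmetic surfaces: algorithmic aspects}, arXiv:1701.01390.

\bibitem{KM}
F.~Knudsen and D.~Mumford, \emph{The projectivity of the moduli space of stable curves. I}, Math. Scand. \textbf{39} (1976), 19--55.

\bibitem{Lau77}
H.~Laufer, \emph{On $\mu$ for surface singularities}, Proc. Sympos. Pure Math., vol.~30, Part 1, Amer. Math. Soc., 1977, pp.~45--49.

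\bibitem{Lau78}
H.~Laufer, \emph{On normal two-dimensional double point singularities}, Israel J. Math. \textbf{31} (1978), 315--334.

\bibitem{Lip69}
J.~Lipman, \emph{Rational singularities, with applications to algebraic surfaces and unique factorization}, Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{36} (1969), 195--279.

\bibitem{Lip78}
J.~Lipman, \emph{Desingularization of two-dimensional schemes}, Ann. of Math. (2) \textbf{107} (1978), 151--207.

\bibitem{Liu}
Q.~Liu, \emph{Algebraic geometry and arithmetic curves}, Oxford University Press, 2002.

\bibitem{Mor}
S.~Mori, \emph{Threefolds whose canonical bundles are not numerically effective}, Ann. of Math. (2) \textbf{116} (1982), 133--176.

\bibitem{NN}
J.~Nagy and A.~N\'emethi, \emph{The multiplicity of generic normal surface singularities}, arXiv:2005.10867.

\bibitem{Neu}
W.~Neumann, \emph{A calculus for plumbing applied to the topology of complex surface singularities and degenerating complex curves}, Trans. Amer. Math. Soc. \textbf{268} (1981), 299--344.

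\bibitem{OWY}
T.~Okuma, K.-i. Watanabe, and K.~Yoshida, \emph{Good ideals and $p_g$-ideals in two-dimensional normal singularities}, Manuscripta Math. \textbf{150} (2016), 499--520.

\bibitem{PT}
R.~Piedra and J.~M. Tornero, \emph{Hironaka's characteristic polygon and effective resolution of surfaces}, arXiv:math/0604384.

\bibitem{Pin}
H.~Pinkham, \emph{Normal surface singularities with $\mathbb{C}^*$ action}, Math. Ann. \textbf{227} (1977), 183--193.

\bibitem{Ram}
C.~P. Ramanujam, \emph{Remarks on the Kodaira vanishing theorem}, J. Indian Math. Soc. \textbf{36} (1972), 41--51.

\bibitem{Sai}
T.~Saito, \emph{Conductor, discriminant, and the Noether formula of arithmetic surfaces}, Duke Math. J. \textbf{57} (1988), 151--173.

\bibitem{Tei}
B.~Teissier, \emph{Cycles \'evanescents, sections planes et conditions de Whitney}, Ast\'erisque \textbf{7--8} (1973), 285--362.

\bibitem{Tju}
G.~N. Tjurina, \emph{Absolute isolatedness of rational singularities and triple rational points}, Funct. Anal. Appl. \textbf{2} (1968), 324--333.

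\bibitem{Wag}
P.~Wagreich, \emph{Elliptic singularities of surfaces}, Amer. J. Math. \textbf{92} (1970), 419--454.

\bibitem{Zar}
O.~Zariski, \emph{The reduction of the singularities of an algebraic surface}, Ann. of Math. (2) \textbf{40} (1939), 639--689.

\end{thebibliography}

\end{document}
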